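# Soft-Wall Backgrounds That Fit the Ground States and the Mass Spectrum Exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which values of the standard light-meson observables the two-derivative soft-wall model can produce when the dilaton and the scalar v.e.v. are free. The observables are any finite number of $\rho$, $a_1$ and $\pi$ masses, the decay constants of those $\rho$ states, $F_{a_1}$, $f_\pi$, $g_{\rho\pi\pi}$, the pion charge radius, and finitely many spacelike values of the pion form factor. Apart from positivity, only two conditions arise: each $a_1$ level lies above the corresponding $\rho$ level, and the form factor is completely monotone. Any data satisfying them are reproduced exactly by a smooth background with Regge asymptotics. The errors of 5.77% (ground states) and 16.8% ($\rho$ spectrum) obtained by Jin and Liu can therefore both be reduced to zero. In the chiral limit, with $m_\rho$ and $f_\pi$ fixed, the smallest ground-state error lies between 3.9% and 4.9%.

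## 1. Introduction

Bottom-up AdS/QCD describes mesons as modes of a few fields in five dimensions. The hard-wall model [1] does well for the ground states, but its squared masses grow like $n^2$. The soft-wall model [2] obtains linear Regge trajectories from a dilaton $\Phi=\kappa^2z^2$, at the cost of poorer decay constants and couplings [3].

Jin and Liu [4] took $\Phi=\kappa^2z^2-\alpha z$. They reported an average error of 5.77% on five ground-state observables and 16.8% on the $\rho$ spectrum, and left open whether one model can describe both. The tension persists in recent work. In the infrared-improved model of Ref. [5], recalibrated in Ref. [6], raising $F_\rho$ to its measured value worsens the excited $\rho$ masses. Ref. [7] describes three meson towers well, but finds $F_\rho^{1/2}=286$ MeV against the measured 346 MeV. Inverse methods have been applied to masses [8] and to decay constants in the vector channel [9]. For $g_{\rho\pi\pi}$ there is a known obstacle: in the chiral limit, two-derivative models obey $g_{\rho\pi\pi}\le m_\rho/(\sqrt3f_\pi)$ [10], which is 20% below experiment.

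In this work we solve the joint fitting problem, in which two functions must serve three channels and their three-point couplings. We give necessary and sufficient conditions for an exact fit. They show in particular that the bound of Ref. [10] has no background-independent counterpart at nonzero pion mass. This is an existence result with many parameters, and it makes no predictions.

Our tools are discrete chains. The idea comes from the Stieltjes–Krein string [11] and the open moose [12], whose relation to Padé approximation of a current correlator was studied in Ref. [13]. Section 2 sets up the model and the chains, Section 3 proves the results, and Section 4 discusses their limits.

## 2. Setup

### 2.1 The model

The metric is $ds^2=z^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)$ with $0<z<\infty$, and the action is

$$
S=\int d^5x\sqrt g\,e^{-\Phi}\,\mathrm{Tr}\Big\{|DX|^2-m_X^2|X|^2-\mathcal U(X)-\frac{F_L^2+F_R^2}{4g_5^2}\Big\},\qquad \langle X\rangle=\frac{v(z)}2 ,
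$$

with $g_5=2\pi$. Fix any positive $m_q,\sigma,\kappa,\gamma$, and let $\zeta=\sqrt3/2\pi$. A *background* is a pair of smooth functions $\Phi$ and $v>0$ such that

$$
\Phi=0,\quad v=\zeta m_qz+\sigma z^3/\zeta\quad\text{near }z=0,\qquad\quad
\Phi=\kappa^2z^2+\text{const},\quad v=\gamma z\quad\text{for large }z .
$$

As in Refs. [4–6], $\Phi$ and $v$ are inputs. Following Refs. [5, 6], we make $v$ an exact solution by solving its equation of motion algebraically for $m_X^2(z)$. For a cubic or quartic self-interaction $\mathcal U$, this gives $m_X^2\to-3$ at the boundary. Neither $m_X^2$ nor $\mathcal U$ enters the observables below.

Put $w=e^{-\Phi}/(g_5^2z)$ and $u=e^{-\Phi}v^2/z^3$. These two positive functions determine $\Phi$ and $v$. They also define four measures,

$$
dL=dz/w,\qquad dM=w\,dz,\qquad dB=u\,dz,\qquad dC=dz/u .
$$

With $\lambda$ the squared mass, the standard vector, axial and pseudoscalar equations [1, 3, 6] become

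$$
\begin{aligned}
V:&\quad d\psi=p\,dL, & dp&=-\lambda\psi\,dM,\\
A:&\quad d\psi=p\,dL, & dp&=\psi\,(dB-\lambda\,dM),\\
P:&\quad d\psi=p\,(\lambda\,dC-dL), & dp&=-\psi\,dB .
\end{aligned}\tag{1}
$$

In the last line $\psi=\pi-\varphi$ and $p=w\varphi'$, where $\pi$ is the phase of $X$ and $\partial_\mu\varphi$ is the longitudinal axial field.

A mode has $\psi(0)=0$ and unit norm. The norm is $\int\psi^2dM$ in the $V$ and $A$ channels, and $\int(p^2dL+\psi^2dB)$ in the $P$ channel. The decay constant of a mode is $|p(0)|$.

For the lightest pseudoscalar, $d\Omega=p^2dL+\psi^2dB$ is a probability measure. Let $\psi_\rho\ge0$ be the lowest vector mode. For $s=Q^2$, let $\mathcal V_s$ be the vector solution at $\lambda=-s$ that is regular in the infrared and has $\mathcal V_s(0)=1$. Then [1, 3]

$$
g_{\rho\pi\pi}=\int\psi_\rho\,d\Omega,\qquad F_\pi(s)=\int\mathcal V_s\,d\Omega,\qquad \langle r_\pi^2\rangle=-6F_\pi'(0).\tag{2}
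$$

Every background has Regge behavior. The substitutions $\sqrt w\,\psi$ (for $V,A$) and $p/\sqrt u$ (for $P$) bring (1) to Schrödinger form. The potentials differ by bounded functions from $\kappa^4z^2+3/(4z^2)$ and $\kappa^4z^2-1/(4z^2)$, respectively. The min–max principle then gives $m_n^2=4\kappa^2n+O(1)$ in all three channels.

Fix $N\ge0$ and $0<s_1<\dots<s_K$. The *data* of a background are the finite list

$$
d=\Big(\{m_{\rho,n},\,m_{a,n},\,m_{\pi,n},\,F_{\rho,n}\}_{n=0}^N,\ F_{a_1},\ f_\pi,\ g_{\rho\pi\pi},\ \langle r_\pi^2\rangle,\ \{F_\pi(s_k)\}_{k=1}^K\Big).
$$

The *right solution* of (1) is the one normalizable in the infrared. We write $D(\lambda)$ for its value $\psi(0)$, so the squared masses are the zeros of $D$.

### 2.2 Chains

From now on we work in GeV units. A *cell* $\mathsf L(a)$, $\mathsf M(a)$, $\mathsf B(a)$ or $\mathsf C(a)$ is an interval on which the named measure is uniform with total mass $a>0$, while the other three vanish. A *chain* is a finite sequence of cells, written from the ultraviolet end on the left.

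The right solution of a chain has $(\psi,p)=(1,0)$ at the right end, so $D$ is a polynomial. The data of a chain are defined by (1) and (2). A *family* of chains has a fixed sequence of cell types, with strengths depending continuously on a parameter in a compact set.

**Lemma 1.** *Suppose that throughout a family of chains, and in each channel, $D$ has exactly $N+1$ zeros in $|\lambda|\le E$, all simple and lying in $(0,E)$. Then the data of the family can be approximated uniformly by data of backgrounds, and these approximating data depend continuously on the parameter.*

*Proof.* Let the chains have $\ell$ cells. Take $\delta$ small and put $z_1=(\ell+1)\delta$. All estimates below are uniform in the parameter and for $\lambda$ in any fixed complex disc.

*Middle region, $\delta<z<z_1$.* Replace the cells $\mathsf L(a),\mathsf M(a),\mathsf B(a),\mathsf C(a)$ by layers of width $\delta$ on which, respectively,

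$$
(w,u)=(\delta/a,\,1),\quad(a/\delta,\,1),\quad(1,\,a/\delta),\quad(1,\,\delta/a).
$$

On each layer the named measure has mass $a$, and the other three have mass $O(\delta)$. In the variable $z/\delta$, the coefficients of (1) therefore converge to those of the chain. Hence so do the solutions and the integrals over this region.

*Infrared region, $z>z_1$.* Take $w(z_1)=1$ and a smooth function $-w'/w\ge1/\delta$ that equals $2\kappa^2z+1/z$ for large $z$. Take $u=Uw$ with $U=g_5^2\gamma^2$. This gives the required infrared forms of $\Phi$ and $v$.

All three systems now reduce to $(w\psi')'=-\omega w\psi$, with $\omega=\lambda$ for $V$ and $\omega=\lambda-U$ for $A,P$. The logarithmic derivative $r=\psi'/\psi$ of the right solution obeys

$$
r(z)=\int_z^\infty\frac{w(z')}{w(z)}\,\big(\omega+r(z')^2\big)\,dz' .
$$

Since $w(z')/w(z)\le e^{-(z'-z)/\delta}$, this is a contraction near $r=0$ in the supremum norm. Its solution is analytic in $\lambda$ and is $O(\delta)$.

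Normalize $\psi(z_1)=1$. Then $|\psi|\le e^{O(\delta)(z-z_1)}$. We have $p=wr\psi$ for $V,A$ and $p=\int_z^\infty u\psi\,dz'$ for $P$, so in every case $|p|=O(\delta)\,w|\psi|$. Thus $(\psi,p)=(1,O(\delta))$ at $z_1$, and this region contributes $O(\delta)$ to the norms and to (2).

*Ultraviolet region, $z<\delta$.* Use the prescribed boundary forms. Measured from $z=0$, both $L$ and $C$ are $O(z^2)$, while $dM$ and $dB$ are $O(dz/z)$. Hence

$$
\int_0^\delta(L+C)(dM+dB)=O(\delta^2).
$$

Integrating (1) twice from $\delta$ gives $\psi(z)=\psi(\delta)+O(\delta^2)$ on $[0,\delta]$. For a mode, $\psi=O(z^2)$, so also $p(z)=p(\delta)+O(\delta^2)$. This region contributes $O(\delta^2)$ to the norms and to (2).

*Passing to the limit.* Round off the jumps of $\log w$ and $\log u$ with fixed cutoff functions on very thin intervals inside $[\delta,z_1]$. This changes the four measures arbitrarily little in total variation.

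As $\delta\to0$, each $D$ converges to that of the chain. By Hurwitz's theorem the $N+1$ lowest levels converge, and with them the modes, the decay constants and $g_{\rho\pi\pi}$. The form factor converges for complex $s$ near $[0,s_K]$, so its slope converges too. At fixed $\delta$ the parameter enters only through the coefficients on $[\delta,z_1]$, which gives continuity. ∎

For $t>0$, let $S^t$ be the chain $S$ with its $\mathsf M,\mathsf B$ strengths multiplied by $t$ and its $\mathsf L,\mathsf C$ strengths divided by $t$. This maps a solution $(\psi,p)$ to $(\psi,tp)$. It preserves $D$ and $F_\pi$, multiplies decay constants by $\sqrt t$, and divides $g_{\rho\pi\pi}$ by $\sqrt t$.

**Lemma 2.** *Let $S=S_1^{t_1}\cdots S_k^{t_k}$ and $\epsilon=\max_jt_{j+1}/t_j$. Write $D_j$ for the polynomial of the block $S_j$ in a given channel. As $\epsilon\to0$, the following hold uniformly on families.*

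*(a) $D=\prod_jD_j+O(\epsilon)$.*

*(b) Let $\lambda$ be a level of $S_n$ with decay constant $F$. Suppose it is a simple zero of $D_n$ and not a zero of any other $D_j$. Then $S$ has a level $\lambda+O(\epsilon)$, with decay constant*

$$
\frac{\sqrt{t_n}\,F}{\prod_{j<n}|D_j(\lambda)|}\,\big(1+O(\epsilon)\big).
$$

*(c) Suppose the $\rho$ and the pion both arise in this way from $S_n$, whose coupling and form factor are $g^{(n)}$ and $F^{(n)}_\pi$. Then, up to relative errors $O(\epsilon)$,*

$$
g_{\rho\pi\pi}=\frac{g^{(n)}}{\sqrt{t_n}},\qquad F_\pi(s)=\frac{F_\pi^{(n)}(s)}{\prod_{j<n}D^V_j(-s)} .
$$

*Proof.* In block $j$ use the variables $(\psi,p/t_j)$, whose equations do not contain $t_j$. Crossing a junction to the left multiplies the second variable by a factor of at most $\epsilon$. So the right solution enters block $j$ as $(\prod_{i>j}D_i,\,0)+O(\epsilon)$. This proves (a), and shows that the level in (b) persists.

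Next follow the solution that starts as $(0,1)$ at the left end, using the variables $(t_j\psi,p)$. Crossing a junction to the right multiplies the first variable by at most $\epsilon$. The Wronskian is constant, so a solution entering block $j$ as $(0,1)$ leaves it with $p=D_j$. Our solution therefore enters block $j$ as $(0,\,\prod_{i<j}D_i)+O(\epsilon)$.

At the level in (b), this solution is proportional to the right solution. Its norm has three parts.

- In block $n$ it is, to relative order $\epsilon$, the mode of $S_n^{t_n}$ with initial value $p=\prod_{j<n}D_j$. This contributes an amount of order $1/t_n$.
- In a block $j<n$ we have $\psi=O(1/t_j)$ and $p=O(1)$. This contributes $O(1/t_j)$.
- In a block $j>n$, compare with the right solution, which is nonzero at the right end of block $n$. We get $\psi=O(1/t_n)$ and $p=O(t_j/t_n)$, which contributes $O(t_j/t_n^2)$.

Only a fraction $O(\epsilon)$ of the norm lies outside block $n$. Normalizing gives (b).

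For (c), the normalized $\psi_\rho$ is $O(t_n^{-1/2})$ everywhere, and $\mathcal V_s$ is bounded everywhere. In block $n$ we have $\mathcal V_s=\mathcal V_s^{(n)}/\prod_{j<n}D^V_j(-s)+O(\epsilon)$. Since $\Omega$ has weight $O(\epsilon)$ outside block $n$, (2) gives the claim. It also holds for complex $s$ near $[0,s_K]$, and hence for the slope. ∎

### 2.3 Building blocks

We need four blocks. Their polynomials follow by integrating (1) leftwards from $(1,0)$.

| Block | $D^V$ | $D^A$ | $D^P$ |
|---|---|---|---|
| $T(\alpha,\beta)=\mathsf L(1)\,\mathsf M(1/\alpha)\,\mathsf B(\beta/\alpha-1)$, with $\beta>\alpha$ | $1-\lambda/\alpha$ | $(\beta-\lambda)/\alpha$ | $\beta/\alpha$ |
| $H=\mathsf L(1)\,\mathsf M(1/\Lambda)$ | $1-\lambda/\Lambda$ | $1-\lambda/\Lambda$ | $1$ |
| $W(a)=\mathsf L(1)\,\mathsf B(a)$ | $1$ | $1+a$ | $1+a$ |
| $Y(\mu)=\mathsf C(1/\mu)\,\mathsf B(1)$ | $1$ | $1$ | $1-\lambda/\mu$ |

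Call a chain *massless* if it contains a $\mathsf B$ cell but no $\mathsf C$ cell. Its $P$ equation does not involve $\lambda$, and we define its pion to be the normalized right solution. This solution obeys $d(\psi p)=-d\Omega$. If we rescale it to $\psi(0)=1$, then both $p(0)$ and the norm equal $f_\pi^2$. Two exact rules follow.

**Rule 1.** Putting $\mathsf B(q)$ in front of a massless chain leaves the $V$ and $A$ modes unchanged, because they vanish there. It adds weight $q$ to the unnormalized pion density, at a place where $\psi_\rho=0$ and $\mathcal V_s=1$. So it adds $q$ to $f_\pi^2$ and to $f_\pi^2F_\pi(s)$, and it preserves $f_\pi^2g_{\rho\pi\pi}$.

**Rule 2.** Inserting $\mathsf C(c)$ anywhere before the first $\mathsf B$ cell multiplies $D^P$ by $1-\lambda cf_\pi^2$. This creates exactly one pseudoscalar level, $\lambda=1/(cf_\pi^2)$. It changes neither $p$ nor the values of $\psi$ on the $\mathsf B$ cells, so $\Omega$, $f_\pi$, $g_{\rho\pi\pi}$ and $F_\pi$ are unchanged.

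By Rule 2, Lemma 2 also applies to a massless pion carried by the first block that contains a $\mathsf B$ cell.

Finally, consider $T(\alpha,\beta)$, and put $\xi=\alpha/\beta$ and $b=(1+\xi)/2$. Both spin-one modes equal $\sqrt\alpha\,L$, with $L\in[0,1]$. The measure $\Omega$ has weight $1-\xi$ spread uniformly over the $\mathsf L$ cell, and weight $\xi$ at $L=1$. Hence

$$
F_\rho=F_{a_1}=\sqrt\alpha,\qquad f_\pi^2=1-\xi,\qquad g_{\rho\pi\pi}=b\sqrt\alpha,\qquad F_\pi(s)=1-\frac{bs}{\alpha+s}.\tag{3}
$$

## 3. Results

### 3.1 The attainable data

**Theorem 1.** *A list $d$ is the data of a background if and only if both of the following hold.*

*(i) Its entries are positive, each of the three mass sequences is strictly increasing, and $m_{\rho,n}<m_{a,n}$ for $0\le n\le N$.*

*(ii) There is a probability measure $\nu$ on $[0,\infty)$, with infinite support, such that*

$$
\tfrac16\langle r_\pi^2\rangle=\int\tau\,d\nu(\tau),\qquad F_\pi(s_k)=\int e^{-s_k\tau}\,d\nu(\tau)\quad(1\le k\le K).
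$$

*Proof of necessity.* The levels are simple, since only one solution has $\psi(0)=0$. For the same reason, $p(0)\ne0$ for a mode. The levels are positive, as one sees by integrating $d(\psi p)$. The axial operator is the vector operator plus the strictly positive function $u/w$, so min–max gives $m_{\rho,n}<m_{a,n}$. Since $\psi_\rho$ has no nodes, $g_{\rho\pi\pi}>0$.

For $s>0$ the vector equation has the Green function $\mathcal G_s(z,z')=\psi_s(z_<)\mathcal V_s(z_>)$, where $\psi_s$ starts as $(0,1)$. It is positive. Regard it as an integral operator with respect to $dM$. Then $\partial_s\mathcal V_s=-\mathcal G_s\mathcal V_s$ and $\partial_s\mathcal G_s=-\mathcal G_s^2$, so

$$
(-\partial_s)^j\mathcal V_s=j!\,\mathcal G_s^j\mathcal V_s\ge0\qquad(j\ge0).
$$

Thus $F_\pi$ is completely monotone, with $F_\pi(0)=1$. By Bernstein's theorem [14], it is the Laplace transform of a probability measure $\nu$. If $\nu$ had finite support, $F_\pi$ would be entire. But $F_\pi$ has a pole at $s=-m_{\rho,0}^2$, with residue $F_{\rho,0}\,g_{\rho\pi\pi}\ne0$. This proves (i) and (ii).

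*Proof of sufficiency.* Let $d_*$ satisfy (i) and (ii). We construct a family of chains, indexed by $d$ in a small closed ball around $d_*$, whose data are uniformly close to $d$. A fixed-point argument then removes the error.

Write $\alpha_n=m_{\rho,n}^2$, $\beta_n=m_{a,n}^2$ and $\mu_n=m_{\pi,n}^2$. Choose $E$ larger than all of these throughout the ball. In the steps below, $F_{\rho,n}$, $F_{a_1}$, $f_\pi$, $g_{\rho\pi\pi}$, $\langle r_\pi^2\rangle$ and $F_\pi(s_k)$ denote the target entries of $d$.

**Step 1: weights for the form factor.** Let

$$
\Gamma(\tau)=(\tau,e^{-s_1\tau},\dots,e^{-s_K\tau}),\qquad y_*=\int\Gamma\,d\nu .
$$

The point $y_*$ is interior to the convex hull of the curve $\Gamma$. Otherwise some nonconstant affine function would be nonnegative on the curve and zero at $y_*$, and so would vanish at $\Gamma(\tau)$ for every $\tau$ in the support of $\nu$. By Rolle's theorem, however, a nontrivial combination of $1,\tau,e^{-s_k\tau}$ has only finitely many zeros.

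So $y_*$ lies inside a simplex whose vertices are finite convex combinations of points $\Gamma(\tau_i)$. Replace each $\Gamma(\tau_i)$ by

$$
\big(j/\Lambda,\ (1+s_1/\Lambda)^{-j},\dots,(1+s_K/\Lambda)^{-j}\big),\qquad j=\lfloor\Lambda\tau_i\rfloor .
$$

These points tend to $\Gamma(\tau_i)$ as $\Lambda\to\infty$. Fix $\Lambda>E$ so large that $y_*$ remains inside the simplex, and shrink the ball if necessary. Barycentric coordinates then give finitely many positive continuous weights $c_j(d)$ with

$$
\sum_jc_j=1,\qquad\sum_j\frac{j\,c_j}{\Lambda}=\frac{\langle r_\pi^2\rangle}6,\qquad\sum_j\frac{c_j}{(1+s_k/\Lambda)^j}=F_\pi(s_k).\tag{4}
$$

Set $c_j=0$ for all other $j$. Let $J$ be a large integer, exceeding every $j$ that occurs.

**Step 2: the spin-one masses.** Put $\theta_n=1-\alpha_n/\Lambda$. Form the massless chain

$$
T(\alpha_0,\beta_0)^{t_0}\cdots T(\alpha_N,\beta_N)^{t_N},\qquad
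\sqrt{t_n}=\frac{F_{\rho,n}\,\theta_n^J}{\sqrt{\alpha_n}}\prod_{j<n}\Big|1-\frac{\alpha_n}{\alpha_j}\Big| .
$$

Because $\theta_{n+1}<\theta_n$, the ratio $\epsilon=\max_nt_{n+1}/t_n$ is exponentially small in $J$. Lemma 2 and (3) give the following, up to relative errors $O(\epsilon)$.

- The vector and axial levels are $\alpha_n$ and $\beta_n$.
- The vector decay constants are $F_{\rho,n}\theta_n^J$, and the $a_1$ decay constant is $F_{\rho,0}\theta_0^J$.
- The pion decay constant and coupling, which we call $f_1$ and $g_1$, are $\sqrt{(1-\xi)t_0}$ and $b\sqrt{\alpha_0/t_0}$. Here $\xi=\alpha_0/\beta_0$.

The form factor $F^{(1)}_\pi$ of this chain, and its slope, stay bounded as $J\to\infty$.

**Step 3: the vector decay constants, the coupling and the form factor.** Define

$$
\eta=g_{\rho\pi\pi}/g_1,\qquad f_2^2=f_1^2/\eta,\qquad q_j=(1-\eta)\,c_jf_2^2 .
$$

Since $\sqrt{t_0}$ is proportional to $\theta_0^J$, both $\eta$ and $f_2^2$ are $O(\theta_0^J)$. In particular $\eta<1$ for large $J$.

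To *attach* a block $Z$ will mean to replace the current chain $S$ by $Z^tS$, with $t$ large. At fixed $J$ we shall attach finitely many blocks, and Lemma 2 changes the data by a continuous rule each time. We can therefore choose the successive values of $t$ so that the total error from attachments is as small as we wish, uniformly in $d$. We omit this error from the formulas.

For $j=J-1,J-2,\dots,0$ in turn, attach $H$ and then put $\mathsf B(q_j)$ in front. Skip the latter if $q_j=0$.

Each $H$ divides a spin-one decay constant at level $\lambda$ by $1-\lambda/\Lambda$, and divides the form factor by $1+s/\Lambda$. It preserves the pion decay constant and the coupling. Its own levels lie near $\Lambda>E$.

By Rule 1, the squared pion decay constant becomes $f_1^2+\sum_jq_j=f_2^2$. The coupling becomes $g_1f_1^2/f_2^2=g_{\rho\pi\pi}$. The form factor becomes

$$
(1-\eta)\sum_j\frac{c_j}{(1+s/\Lambda)^j}+\frac{\eta\,F_\pi^{(1)}(s)}{(1+s/\Lambda)^J}.
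$$

By (4), its values at the $s_k$ and its slope at zero are correct up to $O(J\theta_0^J)$.

Up to relative errors $O(J\epsilon)$, the vector decay constants are now $F_{\rho,n}$. To the same accuracy the $a_1$ decay constant is $F_{\rho,0}(\theta_0/\theta_A)^J$, where $\theta_A=1-\beta_0/\Lambda<\theta_0$.

**Step 4: the $a_1$ decay constant and the pseudoscalars.** Put $\mathsf C\big(1/(\mu_0f_2^2)\big)$ in front. By Rule 2, this gives the pion the squared mass $\mu_0$. The blocks attached from now on have $D^V=1$. By Lemma 2 they preserve the vector data, the coupling, the form factor and the existing levels.

Attach $W(a)$ with

$$
1+a=\frac{F_{\rho,0}}{F_{a_1}}\Big(\frac{\theta_0}{\theta_A}\Big)^J ,
$$

which exceeds 1 for large $J$. This brings the $a_1$ decay constant to $F_{a_1}$.

Next attach $Y(\mu_1),\dots,Y(\mu_N)$. These supply the excited pions and leave the axial data unchanged. The pion decay constant is now

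$$
f_3=\frac{f_2}{(1+a)\prod_{n=1}^N(1-\mu_0/\mu_n)} .
$$

It tends to zero as $J\to\infty$, so $f_3<f_\pi$ throughout the ball for large $J$.

Finally attach $J'$ copies of $Y(\Lambda')$, where $\Lambda'(d)$ is defined by

$$
(1-\mu_0/\Lambda')^{J'}=f_3/f_\pi .
$$

Choose $J'$ so large that $\Lambda'>E$ throughout the ball. The pion decay constant becomes $f_\pi$, and no new level appears below $E$.

**Step 5: removing the error.** We have built a family of chains that satisfies the hypothesis of Lemma 1. Its data differ from $d$ by $O(J\epsilon)+O(J\theta_0^J)$, which tends to zero as $J\to\infty$.

Lemma 1 therefore gives backgrounds whose data $\mathcal D(d)$ are continuous in $d$, with $|\mathcal D(d)-d|$ smaller than the radius of the ball. The continuous map

$$
d\longmapsto d_*+d-\mathcal D(d)
$$

sends the ball into itself. By Brouwer's theorem it has a fixed point, and at that point $\mathcal D(d)=d_*$. ∎

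### 3.2 The measured values

The $\rho$ masses used in Ref. [4] are $775.5,\ 1465,\ 1570,\ 1720,\ 1900,\ 2150$ MeV. The $a_1$ masses quoted in Ref. [6] are $1230,\ 1655,\ 1930,\ 2096,\ 2270$ MeV. Each lies above the corresponding $\rho$ mass, so (i) holds once the unmeasured entries are filled in consistently. The same is true if $\rho(1570)$ is omitted.

Condition (ii) holds, for example, for the monopole $F_\pi=(1+s\langle r_\pi^2\rangle/6)^{-1}$ with the measured radius, for which $\nu$ is an exponential distribution. Scattered experimental central values need not satisfy (ii). If they do not, no background passes through all of them.

**Corollary.** *A single background reproduces exactly the five ground-state observables and six $\rho$ masses of Ref. [4], the five $a_1$ masses above, the measured pion masses, $f_\pi=92.3$ MeV and $\langle r_\pi^2\rangle=0.45\ \mathrm{fm}^2$.*

Table 1 compares this with earlier fits.

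| Observable | Experiment | Ref. [4] | Ref. [6], SW1 | Ref. [7] | Theorem 2 | Theorem 1 |
|---|---|---|---|---|---|---|
| $m_\rho$ | 775.5 | 775.5 | 775 | 775.4 | exact | exact |
| $m_{\rho,1}$ | 1465 | 1376 | 1354 | 1246 | exact | exact |
| $m_{a_1}$ | 1230 | 1476 | 1097 | 1247 | exact | exact |
| $F_\rho^{1/2}$ | 346.2 | 344.7 | 329.4 | 286.1 | exact | exact |
| $F_{a_1}^{1/2}$ | 433 | 465 | 382 | 395 | exact | exact |
| $f_\pi$ | 92.3 | input | 92.4 | 92.4 | exact | exact |
| $g_{\rho\pi\pi}$ | 6.03 | 6.09 | – | – | 4.56 | exact |
| $\langle r_\pi^2\rangle$ | 0.45 | 0.456 | – | – | not fitted | exact |

*Table 1. Values are in MeV, except for $g_{\rho\pi\pi}$ (dimensionless) and the squared radius (fm²). The entry 382 is $(f_{a_1}m_{a_1})^{1/2}$ from Ref. [6]. "Exact" marks a prescribed value.*

### 3.3 The chiral limit

Step 4 uses $m_\pi\ne0$. When $m_q=0$, the pion is the normalized right solution of the $P$ equation at $\lambda=0$, and $g_{\rho\pi\pi}$ is no longer free. Part (a) below is the inequality of Hirn, Rius and Sanz [10], which we derive for the present action.

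**Theorem 2.** *Let $m_q=0$.*

*(a) Every background has $g_{\rho\pi\pi}\le m_\rho/(\sqrt3f_\pi)$.*

*(b) There are backgrounds that reproduce exactly $f_\pi$, $F_\rho$, $F_{a_1}$ and all the $\rho$ and $a_1$ masses of Section 3.2, and have $g_{\rho\pi\pi}>4.55$.*

*Consequently, with $m_\rho$ and $f_\pi$ held at their measured values, the infimum of the average error on $m_\rho,m_{a_1},F_\rho^{1/2},F_{a_1}^{1/2},g_{\rho\pi\pi}$ lies between 3.9% and 4.9%.*

*Proof.* (a) For the pion, $R(z)=\Omega([z,\infty))=\psi p$. So $\psi$ and $p$ can be taken positive, and by (1) both decrease. Their boundary values are $p(0)=f_\pi$ and $\psi(0)=1/f_\pi$. Therefore

$$
\int R^2\,dL=-\int p\,\psi^2\,d\psi\le\frac1{3f_\pi^2}.
$$

Integration by parts gives $g_{\rho\pi\pi}=\int p_\rho R\,dL$ and $\int p_\rho^2\,dL=m_\rho^2$. The Cauchy–Schwarz inequality proves the bound, whose value is 4.851.

(b) Lemma 1 also holds for massless chains and $m_q=0$, with the $P$ levels omitted. Indeed, the pion equation is then the axial equation at $\lambda=0$, with $p$ replaced by $-p$. Also $dB=O(z^3dz)$ near the boundary, so the ultraviolet estimates apply to the pion.

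Take the chain of Step 2, with $t_0$ given below and $t_{n+1}/t_n\to0$. Attach $H$ three times and put $\mathsf B(q)$ in front. By Lemma 2, Rule 1 and (3), the three decay constants take their target values if

$$
\Big(\frac{1-\alpha_0/\Lambda}{1-\beta_0/\Lambda}\Big)^3=\frac{F_{a_1}}{F_\rho},\qquad
\sqrt{t_0\alpha_0}=F_\rho\Big(1-\frac{\alpha_0}\Lambda\Big)^3,\qquad q=f_\pi^2-f_1^2,
$$

where $f_1^2=(1-\xi)t_0$. For the measured values, $\xi=0.397515$ and $F_{a_1}/F_\rho=1.564306$. The solution is

$$
\alpha_0/\Lambda=0.083762,\qquad\sqrt{t_0}=118.877\ \text{MeV},\qquad f_1=92.272\ \text{MeV}.
$$

Thus $q>0$, and $\sqrt\Lambda=2.68$ GeV lies above all the prescribed masses. The coupling is

$$
g_{\rho\pi\pi}=b\sqrt{\alpha_0/t_0}\;f_1^2/f_\pi^2=4.556 .
$$

These parameters depend continuously on the prescribed masses and decay constants. Step 5, applied to those quantities in a small ball, makes them exact while changing $g_{\rho\pi\pi}$ arbitrarily little.

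The couplings 4.851 and 4.556 are 19.55% and 24.45% below 6.03. Dividing by five gives the stated bounds on the average error. ∎

## 4. Discussion and Conclusion

The question left open in Ref. [4] has an affirmative answer. The ground states and any finite part of the mass spectrum can be fitted together, exactly, without adding a field or a higher-derivative operator. The trade-offs seen in Refs. [4, 6, 7] among the observables considered here come from the chosen profiles. Conversely, when the profiles are unrestricted, these observables test the action only through conditions (i) and (ii).

The coupling $g_{\rho\pi\pi}$ is a special case. At any nonzero pion mass, $g_{\rho\pi\pi}f_\pi/m_\rho$ can take any positive value. The reason is that a heavy pseudoscalar level $\Lambda'$ near the boundary multiplies $f_\pi$ by $(1-m_\pi^2/\Lambda')^{-1}$ without changing the coupling. This factor is close to one, so many such levels are needed, and the mechanism disappears in the chiral limit. The value 6.09 in Ref. [4] also exceeds the chiral bound. There, however, $f_\pi$ is an input to the Gell-Mann–Oakes–Renner relation, whereas here it is evaluated on the pion mode.

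The exact fit has costs. Our backgrounds contain more parameters than there are data. They vary rapidly and non-monotonically in a thin layer, where higher-derivative corrections would not be expected to be small. They have clusters of extra levels above the fitted range, and the Regge law sets in only asymptotically. We have not prescribed the scalar spectrum, or the decay constants of excited $a_1$ and $\pi$ states. It remains open which further conditions appear if $\Phi$ must be monotone or $m_X^2$ must be constant.
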